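# Completeness and limit geometry of projective special real manifolds in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a real homogeneous polynomial of degree $k$, and let $\mathcal H$ be a component of $\{h=1\}$ on which the centroaffine metric is positive definite. We prove that $\mathcal H$ is complete. Cortés, Nardmann and Suhr proved this for $k=3$ and left $k\ge4$ open. The proof gives a two-sided estimate for the Riemannian distance, with constants independent of the dimension. It follows that $\mathcal H$ is quasi-isometric to a Hilbert geometry, and that the metric completion of the unit-volume Kähler cone of a compact Kähler manifold is the set of nef classes of volume one. We also extend Lindemann's limit geometries to every degree, and show that at most $k-1$ suitably chosen successive limits produce a homogeneous space.

## 1. Introduction

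Let $V$ be a real vector space of dimension $n+1\ge2$, and let $h$ be a homogeneous polynomial of degree $k\ge2$ on $V$. The level set $\{h=1\}$ carries the centroaffine form
$$g=-\tfrac1k\,\partial^2h\big|_{T\{h=1\}}.$$
A *generalised projective special real (GPSR) manifold* is a connected open subset $\mathcal H\subset\{h=1\}$ on which $g$ is positive definite. It is *closed* if it is closed in $V$. It is *homogeneous* if its linear automorphisms act transitively on it. For $k=3$ these are the scalar manifolds of five-dimensional supergravity [CHM]. In every degree, examples are given by the unit-volume Kähler classes on a compact Kähler $k$-fold [W].

### Previous results

A complete GPSR manifold is closed [CNS, §1.2]. The converse is elementary for curves, and was known in the following further cases:

* $k=3$ [CNS, Thm. 2.5], with another proof in [L1];
* any $k$, if $\mathcal H$ has regular boundary behaviour [CNS, §1.4];
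* hyperbolicity cones in the sense of Gårding, where $-\log h$ is self-concordant [G].

The converse is false for real analytic functions in place of polynomials [CNS]. Cortés, Nardmann and Suhr asked whether it holds for polynomials of degree $k\geq4$. Even the quartic case is recorded as open in [L1, L2, L3].

Lindemann [L2] determined the limits of closed cubic manifolds along rays to infinity. He posed the extension to quartics as an open problem, and treated quartic curves in [L3].

### Completeness and distance

**Theorem 1.** *A GPSR manifold of any degree and dimension is complete if and only if it is closed.*

Call $(h,U)$ a *concave pair* if $U\subset V$ is a nonempty open convex cone on which $h>0$ and $h^{1/k}$ is concave. Then $g$ is positive semidefinite on $\mathcal H=U\cap\{h=1\}$. Let $d(x,y)$ be the infimum of the $g$-lengths of piecewise smooth curves in $\mathcal H$ from $x$ to $y$. Put
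$$B(x,y)=\tfrac1k\,dh_x(y)=h(x,\dots,x,y),\qquad D(x,y)=\operatorname{arcosh}\sqrt{B(x,y)B(y,x)}.$$
For $k=2$, the identity $d=D$ is the distance formula of hyperbolic space. Up to a factor, it survives in every degree.

**Theorem 2.** *For every concave pair and all $x,y\in\mathcal H$,*
$$\frac1{k-1}\operatorname{arcosh}\sqrt{B(x,y)}\ \le\ d(x,y)\ \le\ D(x,y).\tag{1}$$
*Consequently $D/(2k-2)\le d\le D$.*

The order $1/k$ of the constant is optimal (Remark 2.3). The theorem does not require $\mathcal H$ to be closed, so it applies to every Kähler cone.

**Corollary 3.** *Let $X$ be a compact Kähler manifold of dimension $k\geq 2$, and let $\mathcal H$ be its space of Kähler classes $\alpha$ with $\alpha^k=1$. The metric completion of $\mathcal H$ is the set of nef classes with $\alpha^k=1$, with its usual topology. Closed bounded subsets of the completion are compact, and*
$$\frac{2\sqrt{k-1}}{k}\operatorname{arcosh}\Big[(\alpha^{k-1}\beta)^{\frac{k}{2k-2}}\Big]\le d(\alpha,\beta)\le\operatorname{arcosh}\sqrt{(\alpha^{k-1}\beta)(\alpha\beta^{k-1})}.$$

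Magnússon [M, Prop. 4.4] stated that the Kähler cone is complete exactly when it is a component of $\{\alpha^k>0\}$. His argument bounds length below by the change in log-volume, so it does not treat paths that escape to infinity at fixed volume. Corollary 3 covers those paths.

Call $h$ *concise* if $\partial_vh\not\equiv0$ for every $v\ne0$. Call a concave pair *admissible* if $h$ is concise and $U$ is a connected component of $\{h>0\}$. Every closed GPSR manifold comes from an admissible pair (§2).

**Theorem 4.** *For an admissible pair, the Hilbert distance $d_{\rm Hil}$ of $U$ satisfies*
$$\frac{d_{\rm Hil}-\log(5k^2)}{2k-2}\ \le\ d\ \le\ d_{\rm Hil}+\log2 .$$
*A closed GPSR manifold with $dh\neq0$ on $\partial U\setminus\{0\}$ is Gromov hyperbolic.*

Upper bounds of this kind hold without any polynomial hypothesis and are due to Tholozan [T] and Hildebrand [H]. The lower bounds in [H] assume that the cubic form is bounded. We make no such assumption.

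### Limit geometry

Let $\mathcal A\subset\operatorname{Sym}^kV^*\times V$ be the set of $(h,x)$ such that $x\in U$ for some admissible pair $(h,U)$. The cone $U$ is determined by $(h,x)$. Let $\mathcal M$ be the quotient of $\mathcal A$ by
$$(h,x)\sim(c\,h\circ A,\ A^{-1}x),\qquad A\in GL(V),\ c>0.$$
We show in §4 that $\mathcal M$ is compact and Hausdorff. A *limit geometry* of $(h,U)$ is a limit of classes $[h,x]$ in $\mathcal M$, with $x\in U$.

This agrees with Lindemann's definition whenever his standard forms converge. In degree four they can diverge, and one must allow limits on which $g$ is only semidefinite (Example 5.1).

**Theorem 5.** *Let $(h,U)$ be admissible, $p\in\partial U\setminus\{0\}$ and $e\in U$. Let $m$ be the multiplicity of $h$ at $p$. Then $1\le m\le k-1$, and there is a decomposition $V=\bigoplus V_\lambda$, with $p\in V_0$ and $e\in V_1$, that has the following properties.*

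1. *The weights $\lambda\in[0,1]$ are fractions with denominator at most $k$.*
2. *Let $A_t$ act by $t^\lambda$ on $V_\lambda$. Then $h_\infty=\lim_{t\downarrow0}t^{-m}h\circ A_t$ exists, $(h_\infty,p+e)\in\mathcal A$, and*
$$\lim_{t\downarrow0}\,[h,p+te]=[h_\infty,p+e].$$
3. *The polynomial $h_\infty$ is invariant under the one-parameter group $t^{-m/k}A_t$. If $k\ge3$, it is singular at infinity: $dh_\infty$ vanishes at a nonzero boundary point of its cone $U_\infty$.*
4. *Suppose $dh_p\ne0$ and the null space of $\partial^2h_p|_{\ker dh_p}$ is $\mathbb Rp$. Then $h_\infty=x^{k-2}(xw-|s|^2)$ in suitable coordinates $(x,s,w)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R$.*

We call $(h_\infty,U_\infty)$ a *ray limit* of $(h,U)$. A homogeneous manifold is equivalent to each of its ray limits. So every homogeneous GPSR manifold of degree $k\ge3$ is singular at infinity, as Lindemann and Swann expected [LS, §2].

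**Theorem 6.** *From every admissible pair, some sequence of at most $\min(k-1,n)$ successive ray limits leads to a homogeneous GPSR manifold. Consequently:*

1. *Every closed GPSR manifold converges smoothly, along some sequence of base points, to a homogeneous GPSR manifold of the same degree and dimension.*
2. *In the moduli space of closed GPSR manifolds of given degree and dimension, the closed points are exactly the homogeneous manifolds.*

The moduli space here is the quotient of the corresponding subset of $\mathcal M$ obtained by forgetting the base point.

## 2. The distance estimate and completeness

Let $(h,U)$ be a concave pair and put $u=h^{1/k}$. This function is concave and homogeneous of degree one. For $x\in\mathcal H$ we therefore have
$$B(x,\cdot)=du_x,\qquad g_x=-\partial^2u_x|_{T_x\mathcal H},\qquad \partial^2u_x(x,\cdot)=0,\tag{2}$$
$$u(y)\le B(x,y)\quad\text{for all } y\in\overline U.\tag{3}$$
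By continuity, (3) also holds for $x\in\overline{\mathcal H}=\overline U\cap\{h=1\}$. Thus $B\ge1$ on $\overline{\mathcal H}\times\overline{\mathcal H}$, and $D$ is defined and continuous there.

We use Markov's inequality [BE, §5.1]. A real polynomial $Q$ of degree at most $r$ satisfies, on any compact interval $I$,
$$\max_I|Q'|\le\frac{2r^2}{|I|}\max_I|Q|.$$

The completeness criterion of [CNS] amounts to bounding the logarithmic derivative of the linear function $B(y,\cdot)$, which requires a lower bound for $g$. We instead use $B(\cdot,y)$. Its gradient is an explicit vector, so it suffices to bound $g$ from above.

**Lemma 2.1.** *Fix $y\in\mathcal H$ and put $f=B(\cdot,y)$. For every $w\in T\mathcal H$,*
$$df(w)^2\le4(k-1)^2\,f\,(f-1)\,g(w,w).$$

*Proof.* Let $w\in T_x\mathcal H$. Put $a=f(x)\ge1$ and $v=y-ax$. Then $v\in T_x\mathcal H$, and (2) gives
$$df_x(w)=\partial^2u_x(w,y)=-g(w,v).\tag{4}$$
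By Cauchy–Schwarz, it suffices to prove $g(v,v)\le4(k-1)^2a(a-1)$.

The segment from $x$ to $x+v/a=y/a$ lies in $U$. Define
$$\varphi(s)=u(x+sv/a),\qquad P(s)=h(x+sv/a),\qquad\delta=1-1/a .\tag{5}$$
On $[0,1]$ the function $\varphi$ is concave, with $\varphi(0)=1$, $\varphi'(0)=0$ and $\varphi(1)=1-\delta$. Hence $0<\varphi\le1$. For $0\le s\le\frac12$, concavity gives
$$0\ge\varphi'(s)\ge\frac{\varphi(1)-\varphi(s)}{1-s}\ge-2\delta .$$
Since $P'=k\varphi^{k-1}\varphi'$, it follows that $|P'+k\delta|\le k\delta$ on $[0,\frac12]$.

The polynomial $P'+k\delta$ has degree at most $k-1$, so Markov's inequality gives
$$|P''(0)|\le4(k-1)^2k\delta.$$
Finally, $P''(0)=-k\,g(v,v)/a^2$ and $a^2\delta=a(a-1)$. ∎

### Proof of Theorem 2

*Lower bound.* The derivative of $\operatorname{arcosh}\sqrt a$ is $1/(2\sqrt{a(a-1)})$. Let $\gamma$ be a curve from $y$ to $x$. Wherever $f(\gamma)>1$, Lemma 2.1 gives
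$$\Big|\frac d{dt}\operatorname{arcosh}\sqrt{f(\gamma)}\Big|\le(k-1)\sqrt{g(\gamma',\gamma')}.$$
Since $f(y)=1$, we may integrate from the last time at which $f(\gamma)=1$. This proves the lower bound in (1).

*Upper bound.* For $0\le t\le1$, let $z=y+t(x-y)$ and $\gamma=z/u(z)$. Put
$$a=B(\gamma,y),\qquad b=B(y,\gamma),\qquad c=t\,u(z),\qquad\sigma=\sqrt{g(\gamma',\gamma')}.$$
Differentiating $z=u(z)\gamma$ shows that the tangential component of $y=z-tz'$ is $-c\gamma'$. Hence
$$y=a\gamma-c\gamma'.$$
By (4), $a'=c\sigma^2$. Applying the linear form $B(y,\cdot)$ gives $1=ab-cb'$. So for $t>0$ the function $F=ab\geq1$ satisfies
$$F'=bc\sigma^2+\frac{a(F-1)}c\ \ge\ 2\sigma\sqrt{F(F-1)} .$$
In particular $F$ is nondecreasing, and $F(0)=1$. On an initial interval where $F=1$, the equality above forces $\sigma=0$. Where $F>1$, we have $\sigma\le(\operatorname{arcosh}\sqrt F)'$. Thus $\gamma$ has length at most $D(x,y)$.

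Finally, $\cosh s\cosh t\le\cosh(s+t)$ for $s,t\ge0$. Therefore
$$D(x,y)\le\operatorname{arcosh}\sqrt{B(x,y)}+\operatorname{arcosh}\sqrt{B(y,x)}\le(2k-2)\,d(x,y).\qquad∎$$

**Proposition 2.2.** *Let $(h,U)$ be a concave pair with $h$ concise. Then every $d$-bounded subset of $\mathcal H$ is bounded in $V$. If, in addition, $\overline{\mathcal H}$ contains no line segment, then $d$ is a metric, and its completion is $\overline{\mathcal H}$ with the usual topology.*

*Proof.* Let $S\subset\mathcal H$ be $d$-bounded and fix $y\in\mathcal H$. By (1), there is a constant $C$ with $B(x,y)\le C$ for all $x\in S$. Let $z$ lie in the nonempty open set $O=U\cap(y-U)$. Since $B(x,y-z)\geq0$, (3) gives
$$0<u(x+z)\le1+B(x,z)\le1+B(x,y)\le1+C .$$
So the polynomials $z\mapsto h(x+z)$, for $x\in S$, are uniformly bounded on $O$. Their coefficients are therefore bounded. The homogeneous part of degree $k-1$ is the directional derivative $\partial_xh$. The linear map $x\mapsto\partial_xh$ is injective, so $S$ is bounded in $V$.

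Now suppose that $\overline{\mathcal H}$ contains no segment. If $x,y\in\overline{\mathcal H}$ and $D(x,y)=0$, then $B(x,y)=1$. Concavity and (3) give $1\le u\le B(x,\cdot)=1$ on $[x,y]$, so $x=y$. Thus $D$ vanishes exactly on the diagonal.

A sequence in $\mathcal H$ that converges in $V$ is Cauchy, because $d\le D$. Conversely, a Cauchy sequence is bounded in $V$, and any two of its accumulation points satisfy $D=0$. So it converges in $V$. In the same way, two Cauchy sequences are equivalent exactly when their limits agree.

This identifies the completion with $\overline{\mathcal H}$. The inequalities of Theorem 2 extend to it by continuity, and the same argument with accumulation points shows that the two topologies agree. ∎

### Proof of Theorem 1

Let $\mathcal H$ be a closed GPSR manifold. By [CNS, Prop. 1.10], the cone $U=\mathbb R_{>0}\mathcal H$ is open and convex. The identities (2) use only homogeneity, and they show that $u$ is concave. The Hessian of $h$ is nondegenerate along $\mathcal H$, so $h$ is concise. Closedness gives $h=0$ on $\partial U$. Thus $(h,U)$ is admissible.

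By Proposition 2.2, closed $d$-bounded subsets of $\mathcal H$ are compact. Hence $\mathcal H$ is complete. The converse is in [CNS, §1.2]. ∎

### Proof of Corollary 3

Take $V=H^{1,1}(X,\mathbb R)$, $h(\alpha)=\alpha^k$, and $U$ the Kähler cone. By the Hodge–Riemann relations $g>0$, so $(h,U)$ is a concave pair and $h$ is concise. The set $\overline{\mathcal H}$ consists of the nef classes of volume one.

If $[\alpha,\beta]\subset\overline{\mathcal H}$, differentiating $h$ along the segment gives $\alpha^{k-1}\beta=1$. Fu and Xiao [FX] proved that nef classes of positive volume with $(\alpha^{k-1}\beta)^k=(\alpha^k)^{k-1}\beta^k$ are proportional. Hence $\alpha=\beta$, and Proposition 2.2 applies.

The upper bound is (1). For the lower bound, put $a=\alpha^{k-1}\beta$ and $v=\beta-a\alpha$. The Khovanskii–Teissier inequalities say that $j\mapsto\log(\alpha^{k-j}\beta^j)$ is concave. Hence
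$$g(v,v)=(k-1)(a^2-\alpha^{k-2}\beta^2)\le(k-1)\big(a^2-a^{\frac{k-2}{k-1}}\big).$$
Insert this in (4) and integrate as in the proof of Theorem 2. ∎

**Remark 2.3 (the order $1/k$ is optimal).** For an integer $r\geq1$, define a polynomial $S$ of degree $2r-2$ by
$$S(\sin^2\theta)=\Big(\frac{\sin r\theta}{r\sin\theta}\Big)^4.$$
We have $0\le S(s)\le\min(1,r^{-4}s^{-2})$ on $(0,1]$, and $S\ge(2/\pi)^4$ on $[0,r^{-2}]$.

Let $k=4r-2$. For $\eta>0$, define $Q$ by $Q''=S^2+\eta$ and $Q(0)=Q(1)=0$. For $\varepsilon>0$, the form of degree $k$ with $h(1,s)=1-\varepsilon Q(s)$ defines a closed GPSR curve through $x=(1,0)$ and $y=(1,1)$. As $\varepsilon\to0$,
$$d(x,y)\sim\sqrt{\varepsilon/k}\int_0^1\sqrt{Q''},\qquad D(x,y)\sim\Big(\frac\varepsilon k\int_0^1Q''\Big)^{1/2}.$$
Letting $\eta\to0$, the ratio $d/D$ tends to $\int_0^1S\big/(\int_0^1S^2)^{1/2}=O(1/k)$.

## 3. Comparison with the Hilbert metric

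Let $(h,U)$ be a concave pair in which $U$ is a component of $\{h>0\}$. For $x\in U$, define the seminorm
$$\|v\|_x=\|v\|_{h,x}=\inf\{\lambda>0:\ x\pm v/\lambda\in U\}.$$

**Lemma 3.1.**

* (a) $\|v\|_x=0$ *if and only if* $\partial_vh\equiv0$.
* (b) *If* $\|v\|_x<1$, *then* $0<h(x+v)\le2^kh(x)$.
* (c) *There is a constant $C_k$, depending only on $k$, such that*
$$C_k^{-1}N_x(v)\le\|v\|_x\le2N_x(v),\qquad\text{where}\quad N_x(v)=\max_{1\le j\le k}\Big|\frac{\partial_v^jh(x)}{j!\,h(x)}\Big|^{1/j}.$$

*Proof.* (a) Suppose $x+\mathbb Rv\subset U$. Since $U$ is open and convex, it contains the parallel line through each of its points. A positive concave function on a line is constant, so $\partial_vh\equiv0$. Conversely, if $h$ is constant on $x+\mathbb Rv$, this line lies in the component $U$.

(b) Concavity gives $u(x+v)+u(x-v)\le2u(x)$, and both terms are positive.

(c) If $|s|N_x(v)\le\frac12$, Taylor's formula gives $h(x+sv)>0$. This proves the upper bound. If $\|v\|_x<1$, then by (b) the polynomial $h(x+sv)/h(x)$ is bounded by $2^k$ on $[-1,1]$. Its coefficients are therefore bounded in terms of $k$. Scaling $v$ gives the lower bound. ∎

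### Proof of Theorem 4

By Lemma 3.1(a), $\overline U$ contains no line. The Hilbert distance is
$$d_{\rm Hil}(x,y)=\tfrac12\log\big(M(x,y)M(y,x)\big),\qquad M(x,y)=\inf\{\lambda:\lambda x-y\in\overline U\}.$$
We claim that, on $\mathcal H\times\mathcal H$,
$$B\le M\le5k^2B.\tag{6}$$
The first inequality holds because $B(x,\cdot)\ge0$ on $\overline U$.

For the second, take $a=B(x,y)$ and $P$ as in (5). Since $|P-\frac12|\le\frac12$ on $[0,1]$, Markov's inequality gives $|P'|\le k^2$ there. By Chebyshev's inequality [BE, §5.1], a polynomial of degree at most $r$ that is bounded by $1$ on $[0,1]$ is bounded on $[-\varepsilon,0]$ by
$$T_r(1+2\varepsilon)\le\cosh(2r\sqrt\varepsilon),$$
where $T_r$ is the Chebyshev polynomial. With $\varepsilon=1/(4k^2)$ we obtain $|P'|\le2k^2$ on $[-\varepsilon,0]$. Hence $P\ge\frac12$ on that interval.

Since $U$ is a component of $\{h>0\}$, it follows that $(1+\varepsilon)x-\varepsilon y/a\in U$. So $M(x,y)\le(4k^2+1)a$, which proves (6).

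From (6) and $\log t\le\operatorname{arcosh}t\le\log2t$ we get
$$d_{\rm Hil}-\log(5k^2)\le D\le d_{\rm Hil}+\log2.$$
Theorem 2 now gives the stated inequalities.

If $dh\ne0$ on $\partial U\setminus\{0\}$, then a bounded cross-section of $U$ has real analytic boundary. Benoist [Be] proved that the Hilbert metric of such a domain is Gromov hyperbolic. Gromov hyperbolicity is a quasi-isometry invariant of geodesic spaces. ∎

## 4. The space of pointed geometries

This section adapts Benzécri's compactness theorem for convex domains [Bz] to polynomials.

**Lemma 4.1.** *Suppose $(h_i,x_i)\in\mathcal A$ converges to $(h,x)$, with $h(x)>0$. Let $U_i$ and $U$ be the components of $\{h_i>0\}$ and $\{h>0\}$ containing $x_i$ and $x$. Then:*

* (a) *every compact subset of $U$ lies in $U_i$ for large $i$;*
* (b) *$(h,U)$ is a concave pair;*
* (c) *$\|v\|_{h_i,x_i}\to\|v\|_{h,x}$ for every $v$.*

*Proof.* (a) Enlarge the set to a compact connected subset of $U$ containing a ball about $x$. For large $i$, it contains $x_i$ and $h_i$ is positive on it.

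(b) Let $y,z\in U$ and $t\in[0,1]$. By (a), for large $i$,
$$h_i((1-t)y+tz)\ge\big((1-t)h_i(y)^{1/k}+t\,h_i(z)^{1/k}\big)^k.$$
In the limit, this shows that $[y,z]\subset U$ and that $h^{1/k}$ is concave.

(c) If $x\pm v/\lambda\in U$, then $x_i\pm v/\lambda\in U_i$ for large $i$, by (a). Conversely, suppose $x_i\pm v/\lambda\in U_i$ for infinitely many $i$. For these $i$ and $|t|<1$, concavity gives
$$h_i(x_i+tv/\lambda)\ge(1-|t|)^kh_i(x_i).$$
Passing to the limit gives $\|v\|_{h,x}\le\lambda$. ∎

Fix a Euclidean norm $|\cdot|$ on $V$, and set
$$K=\big\{(h,x)\in\mathcal A:\ h(x)=1,\ \ |v|\le\|v\|_{h,x}\le\sqrt{n+1}\,|v|\ \text{ for all }v\big\}.$$

**Proposition 4.2.** *The set $K$ is compact and maps onto $\mathcal M$. The space $\mathcal M$ is compact and Hausdorff.*

*Proof.* Surjectivity is John's ellipsoid theorem, applied to the norm $\|\cdot\|_x$.

On $K$ we have $|x|\le\|x\|_x=1$. By Lemma 3.1(b), $h$ is bounded by $2^k$ on a ball of fixed radius about $x$. So $K$ is bounded. It is closed by Lemmas 4.1 and 3.1(a).

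The equivalence relation comes from a group action, so the quotient map is open. For the Hausdorff property it therefore suffices to show that the relation is closed.

Suppose that $(h_i,x_i)$ and $(c_ih_i\circ A_i,A_i^{-1}x_i)$ both converge in $\mathcal A$. Evaluating at the base points shows that $c_i$ has a positive limit. The maps $A_i$ are isometries between two sequences of norms, each of which converges to a norm by Lemma 4.1(c). So a subsequence of $A_i$ converges in $GL(V)$, and the two limits are equivalent. ∎

Since the quotient map is open, a convergent sequence in $\mathcal M$ has representatives that converge in $\mathcal A$. The pullback of $g$ under the radial projection $U\to\mathcal H$ is $-\partial^2u/u$. By Lemma 4.1(a), convergence in $\mathcal M$ therefore implies smooth convergence of the hypersurfaces and their metrics on compact sets.

## 5. Limits along rays

The rescaling below is a real analogue of the weighted models for convex domains of finite type in complex analysis [Y].

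### Proof of Theorem 5

Put $x_t=p+te\in U$ and $\|v\|_t=\|v\|_{x_t}$ for $0<t\le1$. For now, let $m\geq1$ denote the order of vanishing of $h(x_t)$ at $t=0$. We will see that it equals the multiplicity.

*The weights.* For $v\ne0$, let $o_j(v)\in\{0,1,\dots,\infty\}$ be the order of vanishing of $(\partial_v^jh)(x_t)$ at $t=0$. Lemma 3.1(c) gives, as $t\to0$,
$$\|v\|_t\asymp t^{-\nu(v)},\qquad\nu(v)=\max_{1\le j\le k}\frac{m-o_j(v)}j.\tag{7}$$
Here $\asymp$ means that the ratio lies between positive constants, which may depend on $v$.

Both $x_1-x_t$ and $x_t-tx_1$ lie in $\overline U$. Hence $\|v\|_1\le\|v\|_t\le t^{-1}\|v\|_1$, and so $0\le\nu\le1$. By the triangle inequality, the sets $W_\lambda=\{0\}\cup\{\nu\le\lambda\}$ form an increasing filtration by subspaces. Its first term consists of the vectors for which $\|v\|_t$ is bounded:
$$W_0=\{v:\ p\pm\varepsilon v\in\overline U\text{ for some }\varepsilon>0\}.\tag{8}$$
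Thus $p\in W_0$. Also $\|e\|_t=1/t$, so $\nu(e)=1$.

For each value $\lambda$ of $\nu$, choose a complement $V_\lambda$ in $W_\lambda$ to the preceding term of the filtration. Take $V_0=W_0$, and choose $V_1$ to contain $e$. Assertion 1 follows from (7).

*Convergence.* By (7),
$$\|A_tv\|_t\asymp1\quad\text{for }v\in V_\lambda\setminus\{0\}.\tag{9}$$
Expanding in a basis adapted to the decomposition gives $\|A_tv\|_t\le C|v|$ for all $v$ and all $t\in(0,1]$.

Put $h_t=t^{-m}h\circ A_t$. Since $A_tx_1=x_t$, the number $h_t(x_1)$ has a positive limit. By Lemma 3.1(b), the polynomials $h_t$ are uniformly bounded on a fixed ball about $x_1$. Hence their coefficients are bounded.

In adapted coordinates, passing from $h$ to $h_t$ multiplies a monomial of weight $\mu$ by $t^{\mu-m}$. So every monomial of $h$ has weight at least $m$, and $h_t$ converges to the part $h_\infty$ of weight exactly $m$. In particular,
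$$h_\infty\circ A_t=t^mh_\infty\quad\text{for all }t>0.\tag{10}$$
All weights are at most $1$. Hence each monomial of $h$ has degree at least $m$ in the variables of positive weight. So $h$ and $h_\infty$ vanish to order at least $m$ along $V_0$, and $m$ is the multiplicity of $h$ at $p$. If $m=k$, then $h(p+z)=h(z)$ for all $z$, which contradicts conciseness. Thus $m\le k-1$.

*The limit is concise.* By (10), the subspace $\{v:\partial_vh_\infty\equiv0\}$ is invariant under all $A_t$. If it is nonzero, it contains a nonzero vector $v$ in some $V_\lambda$. Lemmas 4.1(c) and 3.1(a) then give
$$\|A_tv\|_t=\|v\|_{h_t,x_1}\longrightarrow0,$$
contrary to (9). So $h_\infty$ is concise, and $(h_\infty,x_1)\in\mathcal A$ by Lemma 4.1(b).

By Lemma 4.1(a), every $x\in U_\infty$ satisfies $A_tx\in U$ for small $t$. Moreover,
$$[h_\infty,x]=\lim_{t\downarrow0}[h_t,x]=\lim_{t\downarrow0}[h,A_tx].\tag{11}$$
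Taking $x=x_1$ proves assertion 2.

*Symmetry and singularities.* The invariance in assertion 3 follows from (10). The connected group $\{A_t\}$ preserves $\{h_\infty>0\}$, so it preserves $U_\infty$. Hence $p+te\in U_\infty$ for all $t>0$, and $p,e\in\overline{U_\infty}$.

The multiplicity of $h_\infty$ at $p$ is at least $m$. Each monomial of $h_\infty$ has degree at most $m$ in the variables of weight $1$, so the multiplicity at $e$ is at least $k-m$. If $k\ge3$, one of these multiplicities is at least $2$. This proves assertion 3.

*Regular points.* Under the hypothesis of assertion 4 we have $m=1$. The form $\partial^2h_p$ is negative semidefinite on $\ker dh_p$, because $U$ is convex. So it is negative on $\ker dh_p\setminus\mathbb Rp$.

By (7), $\nu=\frac12$ on $\ker dh_p\setminus\mathbb Rp$, and $\nu=1$ outside $\ker dh_p$. For $s\in V_{1/2}$, the part of $h(xp+s+we)$ of weight $1$ is
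$$x^{k-1}w\,dh_p(e)+\tfrac12x^{k-2}\,\partial^2h_p(s,s).$$
A linear change of $w$ and $s$ gives the stated form. ∎

**Example 5.1.** Let $h=w^2(x^2-s^2)-s^4$. One component $\mathcal H$ of $\{h=1\}$ is the graph
$$x=|G(w,s)|,\qquad G=(s,\ 1/w,\ s^2/w),\qquad w>0.$$
It is closed in $\mathbb R^3$. For $v\neq0$ in the $(w,s)$-plane,
$$\partial_v^2|G|=\frac{|G\wedge\partial_vG|^2}{|G|^3}+\frac{G\cdot\partial_v^2G}{|G|}.$$
The functions $1/w$ and $s^2/w$ are convex and nonnegative. So the second term is nonnegative, and it is positive unless $v$ is a multiple of $\partial_s$. In that case the first term is positive. Since $g=\frac14\,\partial_xh\cdot\partial^2|G|$, the graph is a closed quartic GPSR surface.

At the point $q=(x,w,s)=(1/w,w,0)$, the tangent vector $v=w^{-1}\partial_s$ satisfies
$$h(q+\tau v)=1-\tau^2-w^{-4}\tau^4 .$$
Lindemann's standard form at $q$ is $x^4-x^2|y|^2+xP_3(y)+P_4(y)$. In these coordinates $v$ is a unit vector with $P_4(v)=-w^{-4}$. The standard forms therefore diverge as $w\to0$.

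The limit in $\mathcal M$ is $x^2w^2-s^4$, whose metric degenerates along $s=0$. The same vectors $v$ show that $g$ is not bi-Lipschitz to the Hilbert metric. So the lower bound in Theorem 4 needs an additive constant.

## 6. Homogeneous limits

The proof follows the principle, familiar from tangent measures [P], that a blow-up at a generic point acquires extra symmetry.

We use the following standard facts of semialgebraic geometry [BCR].

* Semialgebraic surjections have semialgebraic sections.
* A semialgebraic map on an open set is continuous outside a set of smaller dimension.
* For nonempty semialgebraic $S$, we have $\dim(\overline S\setminus S)<\dim S$.
* Taking the Zariski closure preserves dimension.

**Lemma 6.1.** *Let $F\subset\mathbb R^r$ be open, convex and semialgebraic, with $r\geq2$. Let $\psi:F\to\mathbb R^N$ be bounded and semialgebraic. Then there is an algebraic set $Z$ of dimension at most $r-2$ such that $\psi$ has a limit at every point of $\partial F\setminus Z$.*

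*Proof.* The set $\Sigma$ of discontinuities of $\psi$ has dimension at most $r-1$. So $Z_1=\overline\Sigma\cap\partial F$ has dimension at most $r-2$.

Let $\Gamma$ be the graph of $\psi$. Then $\dim(\overline\Gamma\setminus\Gamma)\le r-1$. So the set $Z_2$ of points of $\partial F$ over which $\overline\Gamma$ has an infinite fibre has dimension at most $r-2$.

Let $q\in\partial F\setminus(Z_1\cup Z_2)$. For small balls $O$ about $q$, the map $\psi$ is continuous on the connected set $F\cap O$. The set of limit values of $\psi$ at $q$ is the nested intersection of the compact connected sets $\overline{\psi(F\cap O)}$. It is nonempty, connected and finite, so it is a single point. Take $Z$ to be the Zariski closure of $Z_1\cup Z_2$. ∎

### Proof of Theorem 6

Say that an admissible pair $(h,U)$, together with a linear projection $\pi$ of $V$ onto a nonzero subspace $E$, is *at stage $j$* if the following hold.

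* (i) $\pi(\overline U)=\overline U\cap E$, and this set is a face of $\overline U$. That is, $y,z\in\overline U$ and $y+z\in E$ imply $y,z\in E$.
* (ii) For $x\in U$, the class $[h,x]$ depends only on $\pi(x)$.
* (iii) $h$ vanishes to order at least $j$ along $E$.

Every admissible pair is at stage $0$, with $E=V$.

**Inductive step.** Suppose $(h,U,\pi)$ is at stage $j$ and $\dim E\ge2$. We construct a ray limit at stage $j+1$ whose subspace is strictly smaller.

Let $F=\pi(U)$. By (i), this is the interior of $\overline U\cap E$ in $E$. For each $y\in F$ choose, semialgebraically in $y$, a point $x\in U$ with $\pi(x)=y$ and a map $A\in GL(V)$ with
$$|v|\le\|Av\|_x\le\sqrt{n+1}\,|v|\quad\text{for all }v.$$
Then $\psi(y)=(h\circ A/h(x),\,A^{-1}x)$ defines a semialgebraic map from $F$ into the compact set $K$. By (ii),
$$[h,x]=[\psi(\pi x)]\quad\text{for all }x\in U.\tag{12}$$

Take $Z\subset E$ from Lemma 6.1. Write $\overline\psi(q)\in K$ for the limit of $\psi$ at $q\in\partial F\setminus Z$. The cone $F$ contains no line, so $\partial F$ has dimension $\dim E-1\geq1$. We can therefore choose a nonzero point $p\in\partial F\setminus Z$. It lies in $\partial U$.

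Apply Theorem 5 at $p$, with any $e\in U$. Put
$$E'=V_0,\qquad\pi'=\lim_{t\downarrow0}A_t .$$
By (8) and (i), $E'\subset E$. Moreover $E'\cap F=\emptyset$. Indeed, if $q\in E'\cap F$, then $p=(p-\varepsilon q)+\varepsilon q\in\overline F+F=F$ for small $\varepsilon>0$, a contradiction. Hence
$$E'\subsetneq E,\qquad\overline U\cap E'\subset\partial F.\tag{13}$$
We now check that $(h_\infty,U_\infty,\pi')$ is at stage $j+1$.

*Condition (i).* The maps $A_t$ preserve $\overline{U_\infty}$. Hence $\pi'(\overline{U_\infty})=\overline{U_\infty}\cap E'$.

Suppose $y,z\in\overline{U_\infty}$ and $y+z\in E'$. For all $t>0$, the point $A_ty$ lies in $\overline{U_\infty}\cap(y+z-\overline{U_\infty})$. This set is compact, because $\overline{U_\infty}$ contains no line. Letting $t\to\infty$ shows that $y\in E'$, and then also $z\in E'$.

*Condition (ii).* Let $x\in U_\infty$. Since $A_tx\in U$ for small $t$, we have $\pi'x\in\overline U\cap E'\subset\partial F$. Also $\pi A_tx\to\pi\pi'x=\pi'x$. If $\pi'x\notin Z$, then (11) and (12) give
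$$[h_\infty,x]=\lim_{t\downarrow0}[\psi(\pi A_tx)]=[\overline\psi(\pi'x)].$$
This proves (ii) on the fibres over $E'\setminus Z$.

Since $p\in E'\setminus Z$, the algebraic set $Z\cap E'$ is nowhere dense in $E'$. Now let $x,y\in U_\infty$ be any two points with $\pi'x=\pi'y$. Choose $v_i\to0$ in $E'$ with $\pi'x+v_i\notin Z$. Then $[h_\infty,x+v_i]=[h_\infty,y+v_i]$ for large $i$. Since $\mathcal M$ is Hausdorff, $[h_\infty,x]=[h_\infty,y]$.

*Condition (iii).* Let $m$ be the multiplicity of $h$ at $p$. Then $m\ge j$. For $v\in E$, every derivative $\partial_v^ih$ also vanishes to order at least $j$ along $E$. If $m=j$, formula (7) would give $\nu(v)=0$ for all nonzero $v\in E$, contrary to (13). So $m\ge j+1$. As shown in §5, $h_\infty$ vanishes to order at least $m$ along $E'$.

**Termination.** Each step lowers $\dim E$. The step from stage $j$ also gives $j+1\le m\le k-1$. So after at most $\min(k-1,n)$ steps we reach an admissible pair $(h,U)$ with $\dim E=1$.

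For this pair, $F$ is a ray. Since $[h,\lambda x]=[h,x]$ for $\lambda>0$, condition (ii) shows that $[h,x]$ is constant on $U$. Thus, for any $x,y\in\mathcal H$, there are $A\in GL(V)$ and $c>0$ with $Ax=y$ and $h\circ A=ch$. Evaluating at $x$ gives $c=1$. The map $A$ preserves the component $U$. Hence the linear automorphisms act transitively on $\mathcal H$.

It remains to show that $g$ is positive definite. The map $x\mapsto du_x$ is injective on $\mathcal H$. Indeed, suppose $du_x=du_y$ with $x\ne y$. Then $B(x,y)=1$, so $h=1$ on $[x,y]$, as in Proposition 2.2. Hence $h=1$ on the whole line through $x$ and $y$. That line lies in $U$, contrary to Lemma 3.1(a).

By transitivity the map $x\mapsto du_x$ has constant rank. Being injective, it is an immersion. By (2), the kernel of its differential is the null space of $g$. So $g>0$, and the final pair is a homogeneous GPSR manifold.

**The two consequences.** Return to the original pair and put $\mathcal O=\{[h,x]:x\in\mathcal H\}\subset\mathcal M$. By (11), $\overline{\mathcal O}$ contains the class of every ray limit, with every base point. By induction, it contains the class of the final homogeneous manifold. Together with the last paragraph of §4, this proves assertion 1.

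The set $\mathcal O$ is the preimage of the point of the moduli space defined by $\mathcal H$. If $\mathcal H$ is homogeneous, then $\mathcal O$ is a single point, so it is closed. Conversely, if $\mathcal O$ is closed among the classes of closed GPSR manifolds, then it contains a homogeneous class. Hence $\mathcal H$ is homogeneous. This proves assertion 2. ∎
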